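\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\MN}{\mathcal{MN}}
\newcommand{\bdry}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Additivity of the Morse--Novikov number by counting tangencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, using only elementary Morse theory, of Baker's theorem that Morse--Novikov numbers of knots add under connected sum. The same argument gives their invariance under cabling.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Morse--Novikov number} $\MN(K)$ of an oriented knot $K\subset S^3$ is the least number of critical points of a Morse map $S^3-K\to S^1$ that equals the meridional angle near $K$. Pajitnov, Rudolph and Weber introduced it and proved it subadditive under connected sum \cite{PRW}. Boileau and Weber asked whether it is additive, and Baker proved that it is \cite[Theorem 1.1]{Baker}. We give an elementary proof of his theorem.

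\begin{theorem}[Baker]\label{thm:main}
For all oriented knots $K_a$ and $K_b$ in $S^3$,
\[\MN(K_a\#K_b)=\MN(K_a)+\MN(K_b).\]
\end{theorem}

Earlier arguments go through Goda's Heegaard splittings of sutured manifolds \cite{Goda}. Manjarrez-Guti\'errez used these to treat a-small knots \cite{MG}. For general knots, Baker uses Casson--Gordon weak reduction \cite{CG} and amalgamation to realize $\MN$ on an incompressible Seifert surface. He then passes to a locally thin splitting, positions the summing annulus by a theorem of Eudave-Mu\~noz and Manjarrez-Guti\'errez (see \cite[\S3]{Baker}), cuts, and amalgamates again. Once the incompressible Seifert surface is available, the annulus could also be positioned by Haken's lemma for product disks \cite[Proposition 3.1]{Goda}, \cite[Theorem 3.1]{BMG-guts}.

Our proof uses no Heegaard splittings, incompressible surfaces or thin position, and no form of Haken's lemma. We cut along a surface in general position and count its tangencies with the level sets instead of removing them. From \cite{Baker} we keep the \emph{handle index}, which goes back to Scharlemann and Schultens \cite{SS}. For a Morse map $f$ with $m_k$ critical points of index $k$, it is
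\[ j(f)=m_1+m_2-m_0-m_3. \]
Theorem~\ref{thm:main} comes from the following lemma, whose terms are explained in Definition~\ref{def:regular}.

\begin{lemma}\label{lem:cut}
Let $f\colon N\to S^1$ be a regular Morse map on a compact connected oriented $3$--manifold, and let $T$ be a torus in the interior of $N$ that separates it into $X_a$ and $X_b$. Suppose $T$ contains a transverse curve $c$ with $f_*H_1(c)=f_*H_1(T)$. Then there are regular Morse maps $f_a\colon X_a\to S^1$ and $f_b\colon X_b\to S^1$ with
\[ j(f_a)+j(f_b)=j(f). \]
\end{lemma}

The lemma also recovers \cite[Theorem 1.3]{Baker}.

\begin{theorem}[Baker]\label{thm:cable}
If $p>0$ and $q$ are coprime, then a knot $K$ and its $(p,q)$--cable $K_{p,q}$ have the same Morse--Novikov number.
\end{theorem}

\subsection{Proof sketches}
Here are the two main arguments in outline. The details are in \S\ref{sec:proofs}, after three preliminary lemmas in \S\ref{sec:prelim}. Cables are treated separately in \S\ref{sec:cables}.

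\begin{proof}[Sketch of Lemma~\ref{lem:cut}]
Filling the level circles of $f|_T$ with disks gives a solid torus $H$ over which $f|_T$ extends without critical points. Glue a copy of $H$ to each of $X_a$ and $X_b$. At a critical point of $f|_T$, the map $f$ increases into one side of $T$ and decreases into the other, so a new critical point appears in exactly one of the two glued manifolds. A saddle of $f|_T$ adds $1$ to $j$ and an extremum subtracts $1$. The total change is $-\chi(T)=0$. Since $c$ is a longitude of $H$, drilling it out gives back $X_a$ and $X_b$.
\end{proof}

\begin{proof}[Sketch of Theorem~\ref{thm:main}]
Local extrema can be cancelled, so $\MN(K)\le j(f)$ for every regular Morse map $f$ on the exterior of $K$. In the $0$--surgery on $K_a\#K_b$, the summing annulus closes up to a torus whose two sides are the exteriors of $K_a$ and $K_b$. Apply Lemma~\ref{lem:cut}, taking $c$ to be the core of the surgery.
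\end{proof}

The separate ingredients are known. Filling level circles with disks is a classical way to show that an oriented surface bounds; see Costantino and Thurston \cite[\S2.1]{CT}. Extensions without critical points are studied in general by Curley \cite{Curley} and Iwakura \cite{Iwakura}. The removal of extrema appears in \cite{PRW} and, in terms of handle indices, in \cite{Baker,BMG-handle}. Counting saddles against centers is familiar from foliation theory \cite{Thurston}. What we add is the observation that using the same filling on both sides of $T$ preserves the total handle index.

\subsection{Questions}
Baker asks how the handle number behaves under satellite operations of non-zero winding number \cite[\S1.2]{Baker}. The curve $c$ enters the proof of Lemma~\ref{lem:cut} only at the last step, which suggests the following.

\begin{question}
For which satellite knots $K$ is there a regular Morse map with $\MN(K)$ critical points for which the companion torus contains a transverse curve?
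\end{question}

\section{Morse maps and handle indices}\label{sec:prelim}

Manifolds are smooth, compact and oriented, and $S^1=\R/\Z$.

\subsection{Regular Morse maps}

\begin{definition}[\emph{Regular maps and transverse curves}]\label{def:regular}
A Morse map $f\colon X\to S^1$ on a $3$--manifold is \emph{regular} if $f|_{\bdry X}$ has no critical points. We allow $\bdry X=\emptyset$. A simple closed curve $c\subset X$ is \emph{transverse} if $f|_c$ has no critical points.

Let $M$ be the exterior of a knot $K$. A Morse map on $M$ is \emph{standard} if, for some coordinates $K\times D^2$ on the removed neighborhood, it is the projection to $S^1$ on a collar of $\bdry M=K\times S^1$.
\end{definition}

By definition, $\MN(K)$ is the least number of critical points of a standard map. Regular maps give the same minimum. Indeed, a regular map $f$ on $M$ fibers $\bdry M$, so it has degree $d\neq0$ on the meridian, which generates $H_1(M)$. After lifting $f$ through the degree $d$ covering of $S^1$, we may assume $d=1$. Then $f|_{\bdry M}$ is a trivial circle bundle, and it has a trivialization whose constant sections are meridians. The map is standard in these coordinates.

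\subsection{Handle indices}

We use the usual cancellation of local minima \cite[Theorem 8.1, index 0]{Milnor}:
\begin{quote}
Given a Morse function on a cobordism $W$ from $F_0$ to $F_1$ with $H_0(W,F_0)=0$, its critical points of index $0$ can be cancelled against equally many of index $1$, without changing the function near $F_0\cup F_1$.
\end{quote}
In terms of handles, one cancels the $0$--handles against a forest of $1$--handles joining them to $F_0$. Our cobordisms also have vertical boundary, on which the function restricts to a submersion. The proof is the same if one uses a gradient-like field tangent to the vertical boundary. The field is never altered there, so the new function is still a submersion there.

\begin{lemma}\label{lem:cancel}
Let $X$ be a connected $3$--manifold with $\bdry X\ne\emptyset$, and let $f\colon X\to S^1$ be a regular Morse map. Then $X$ has a regular Morse map with exactly $j(f)$ critical points. In particular $j(f)\ge0$, and $j(f)\geq\MN(K)$ if $X$ is the exterior of a knot $K$.
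\end{lemma}

\begin{proof}
Consider the regular Morse maps that have the same numbers $m_k$ as $f$ and have $0$ as a regular value. Replace $f$ by one for which $F=f^{-1}(0)$ has the fewest components. The surface $F$ is non-empty because $f|_{\bdry X}$ is onto. Cutting along it gives a cobordism $W$ between two copies $F_0,F_1$ of $F$, with a Morse function $W\to[0,1]$.

Suppose a component $C$ of $W$ misses $F_0$. Then $C$ misses $\bdry X$, since $F$ cuts $\bdry X$ into annuli running from $F_0$ to $F_1$. So $C$ is a submanifold of $X$ bounded by a non-empty union of components of $F$. Add a thin outer collar to $C$ to get $C'$, on which $f$ lifts to a function $C'\to(0,1+\epsilon]$ equal to $1+\epsilon$ on $\bdry C'$. Compose this lift with a diffeomorphism $[0,1+\epsilon]\to[1+\epsilon/2,1+\epsilon]$ that is the identity near $1+\epsilon$. This keeps every $m_k$ and replaces $F$ by $F-\bdry C$, contradicting minimality.

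So every component of $W$ meets $F_0$, and by symmetry every component meets $F_1$. Cancel the local minima, and then, turning $W$ upside down, the local maxima. Regluing gives a regular Morse map on $X$ with $(m_1-m_0)+(m_2-m_3)$ critical points.
\end{proof}

\subsection{Filling and gluing}

\begin{lemma}\label{lem:fill}
Let $g\colon T\to S^1$ be a Morse map on a torus, with distinct critical values. Then $g$ extends to a map $G\colon H\to S^1$ on a solid torus $H$ with $\bdry H=T$, such that $dG$ vanishes nowhere, $G$ increases into $H$ at each local minimum of $g$, and $G$ decreases into $H$ at each local maximum of $g$.
\end{lemma}

\begin{proof}
Divide $S^1$ at regular values into two or more arcs, each containing at most one critical value. Let $P$ be a component of the preimage of such an arc $[u,v]$, and regard $g|_P$ as real-valued. As $T$ is orientable, $P$ is an annulus with no critical point, a disk with one extremum, or a pair of pants with one saddle. So at least one of the levels $u,v$ contains exactly one circle of $\bdry P$.

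Suppose the level $v$ does. Cap off any circles at level $u$ to make $P$ into a disk $D$, and extend $g|_P$ smoothly to $\hat g\colon D\to\R$ with $\hat g<u$ inside the caps. Put
\[ B_P=\{(x,z)\in D\times[u,v] : z\ge \hat g(x)\},\qquad G(x,z)=z. \]
Then $B_P$ is a ball with corners. Its boundary consists of the graph of $g|_P$, which we identify with $P$, and one horizontal disk spanning each circle of $\bdry P$. The function $G$ extends $g|_P$, has nowhere vanishing differential, and increases into $B_P$ at any critical point of $g|_P$. This case includes every $P$ that contains a local minimum, and none that contains a local maximum. For the remaining pieces, make the same construction upside down.

Each cutting circle now bounds two horizontal disks, one from each side. Identify them by a diffeomorphism that is the identity on the circle. To do so smoothly, use collars of the disks with $G$ as collar coordinate, chosen to extend such a bicollar of the circle in $T$. We obtain a connected oriented manifold $H$ with $\bdry H=T$, and the required map $G$. Since $H$ consists of balls glued along disjoint disks, it is a handlebody. Since its boundary is a torus, it is a solid torus.
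\end{proof}

The next lemma rounds the crease that forms when two maps are glued.

\begin{lemma}\label{lem:glue}
Let $Y=Y_-\cup_T Y_+$ be a union of two $3$--manifolds along a boundary component $T$. Let $f_\pm\colon Y_\pm\to S^1$ be Morse maps that restrict to the same Morse map $g$ on $T$, with $df_\pm\neq 0$ at every point of $T$. Then there is a Morse map $f\colon Y\to S^1$ equal to $g$ on $T$ and to $f_\pm$ outside an arbitrarily thin collar of $T$. Its critical points in the collar are exactly the critical points $x$ of $g$ at which either
\begin{enumerate}
\item both $f_-$ and $f_+$ increase away from $T$, and then $\operatorname{ind}_f(x)=\operatorname{ind}_g(x)$; or
\item both decrease away from $T$, and then $\operatorname{ind}_f(x)=\operatorname{ind}_g(x)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a critical point of $g$, each $df_\pm$ is non-zero on every inward vector. On each side choose an inward vector field, scaled so that the derivative of $f_\pm$ along it has absolute value $1$ near these points. The flows give a bicollar $T\times[-\delta,\delta]$, with $Y_+$ on the side $t\geq0$, in which
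\[ f_\pm(x,t)=g(x)+t\,h_\pm(x,t). \]
Here the $h_\pm$ are smooth real functions, equal to locally constant signs $\sigma_\pm$ when $x$ lies in a neighborhood $U$ of the critical set of $g$. Shrinking $U$, extend both $h_\pm$ smoothly over the whole bicollar with the same property.

Take a smooth non-decreasing function $\lambda$ with $\lambda=0$ on $(-\infty,-1]$, $\lambda=1$ on $[1,\infty)$, $\lambda(0)=1/2$ and $\lambda'(0)>0$. For $|t|\le\epsilon$ set
\[ f(x,t)=g(x)+t\big[(1-\lambda(t/\epsilon))\,h_-(x,t)+\lambda(t/\epsilon)\,h_+(x,t)\big], \]
and elsewhere set $f=f_\pm$. For $x\notin U$ and $|t|\le\epsilon$, the derivative of $f$ in the $T$ directions is $dg+O(\epsilon)$, which is non-zero for small $\epsilon$. Over a component of $U$ with $\sigma_-=\sigma_+$, we have $f=g\pm t$, which has no critical point. Over a component with $\sigma_-=-\sigma_+$, we have
\[ f=g+\sigma_+\,\phi(t),\qquad \phi(t)=t\,(2\lambda(t/\epsilon)-1). \]
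Now $\phi'(t)$ has the sign of $t$, and $\phi''(0)>0$. This gives (1) when $\sigma_+=1$ and (2) when $\sigma_+=-1$.
\end{proof}

\section{Proofs of Lemma~\ref{lem:cut} and Theorem~\ref{thm:main}}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
After a small isotopy of $(T,c)$, the torus $T$ misses the critical points of $f$, the map $g=f|_T$ is Morse with distinct critical values, and $c$ is still transverse. Let $(H,G)$ be given by Lemma~\ref{lem:fill}. For $i=a,b$, Lemma~\ref{lem:glue} joins $f|_{X_i}$ and $G$ into a regular Morse map $\hat f_i$ on $Y_i=X_i\cup_T H$.

Let $x$ be a critical point of $g$. Since $df_x\ne0$, at $x$ the map $f$ increases into one of $X_a,X_b$ and decreases into the other. The map $G$ is the same for both. So $x$ is a critical point of exactly one of $\hat f_a,\hat f_b$, and Lemmas~\ref{lem:fill} and~\ref{lem:glue} give its index:
\[
\begin{array}{l|c|c|c}
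\text{type of $x$ for $g$} & \text{$G$ going into $H$} & \text{index in $Y_a$ or $Y_b$} & \text{contribution to $j$}\\ \hline
\text{local minimum} & \text{increases} & 0 & -1\\
\text{saddle} & \text{either} & 1\text{ or }2 & +1\\
\text{local maximum} & \text{decreases} & 3 & -1
\end{array}
\]
The other critical points of $\hat f_a$ and $\hat f_b$ are those of $f$. By the Poincar\'e--Hopf theorem for the gradient of $g$,
\[ j(\hat f_a)+j(\hat f_b)=j(f)-\chi(T)=j(f). \]

It remains to return from $Y_i$ to $X_i$. Since $\hat f_i=g$ on $T$, the curve $c$ is transverse for $\hat f_i$. Hence it has a thin tubular neighborhood $V_i\subset Y_i$ whose disk fibers lie in level sets of $\hat f_i$. Deleting the interior of $V_i$ leaves a regular Morse map $f_i$ with the same critical points as $\hat f_i$.

Because $H_1(T)\to H_1(H)$ is onto, we have $G_*H_1(H)=g_*H_1(T)=g_*H_1(c)\neq0$. So $c$ generates $H_1(H)\cong\Z$. Thus $c$ is a longitude of $H$ and is isotopic to its core. Therefore $Y_i-\operatorname{int}V_i\cong Y_i-\operatorname{int}H=X_i$.
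\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$, $M_a$, $M_b$ be the exteriors of $K=K_a\#K_b$, $K_a$, $K_b$. Then $M$ is obtained by gluing $M_a$ to $M_b$ along meridional annuli $(\text{arc})\times S^1\subset\bdry M_i$, matching the $S^1$ coordinates. Call the resulting annulus $Q$. Standard maps on $M_a$ and $M_b$ both equal the $S^1$ coordinate near $Q$, so together they form a regular map on $M$. This gives the inequality $\MN(K)\le\MN(K_a)+\MN(K_b)$ of \cite{PRW}.

Conversely, let $f$ be a standard map on $M$ with $\MN(K)$ critical points. Isotope $Q$ so that $\bdry Q=\{y,y'\}\times S^1$ in the corresponding coordinates $\bdry M=K\times S^1$. Regard $K$ as the boundary of an abstract disk $\Delta$, and form the closed manifold
\[ N=M\cup(\Delta\times S^1). \]
Extend $f$ over $N$ by the projection to $S^1$. This adds no critical points.

Let $\alpha\subset\Delta$ be an arc from $y$ to $y'$, chosen so that the torus $T=Q\cup(\alpha\times S^1)$ is smooth. This torus separates $N$ into the two pieces
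\[ X_i=M_i\cup(\text{half-disk}\times S^1)\cong M_i,\qquad i=a,b. \]
It contains a curve $c=\{\text{point}\}\times S^1$, which $f$ maps diffeomorphically onto $S^1$. So Lemma~\ref{lem:cut} provides regular Morse maps $f_a$ on $M_a$ and $f_b$ on $M_b$. With Lemma~\ref{lem:cancel}, we conclude that
\[ \MN(K_a)+\MN(K_b)\le j(f_a)+j(f_b)=j(f)\le\MN(K). \qedhere \]
\end{proof}

\section{Cables and the proof of Theorem~\ref{thm:cable}}\label{sec:cables}

\begin{definition}[\emph{Cables}]
Use the Seifert framing to identify a tubular neighborhood of $K$ with $V=\{(w,z)\in\mathbb{C}^2:|w|=1,\ |z|\le1\}$. For small $\epsilon>0$, the \emph{$(p,q)$--cable} $K_{p,q}$ is the curve $z^p=\epsilon w^q$. The torus $T=\bdry V$ separates the exterior $M$ of $K_{p,q}$ into the exterior $M_K$ of $K$ and the \emph{cable space} $C$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:cable}]
Since $K_{1,q}=K$, we may assume $p\ge2$, so that $q\neq0$. We normalize $\arg$ to take values in $\R/\Z$.

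Take a standard map on $M_K$ with $\MN(K)$ critical points, and multiply it by $p$, so that it equals $p\arg z$ near $T$. Extend it over $V-K_{p,q}$ by $\arg\psi$, where
\[ \psi(w,z)=z^p-\epsilon\,\beta(|z|)\,w^q \]
and the cutoff function $\beta$ equals $1$ on $[0,1/2]$ and $0$ near $1$. For small $\epsilon$ this adds no critical points. Indeed, $\bdry\psi/\bdry z\neq0$ for $0<|z|\le1/2$; along $z=0$ the map is $q\arg w$ plus a constant; and for $|z|\ge1/2$ it is $C^1$--close to $p\arg z$. As $\psi$ is a submersion along its zero set $K_{p,q}$, the map is regular on $M$. Hence $\MN(K_{p,q})\le\MN(K)$.

Conversely, let $f$ be a standard map on $M$ with $\MN(K_{p,q})$ critical points. The curve $c_0=\{z^p=w^q\}\subset T$ is isotopic in $M$ to a curve of slope $pq\ne0$ on $\bdry M$, and a straight curve of that slope is transverse. So after an isotopy of $T$ we may assume that $c_0$ is transverse. Orient it so that $f$ increases along it.

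Let $\ell$ be a regular level circle of $f|_T$ that meets $c_0$. Take a thin collar $\ell\times[-\delta,\delta]\subset T$ on which $f$ is a constant plus the second coordinate. Any component of $c_0$ outside this collar runs from $\ell\times\{\delta\}$ to $\ell\times\{-\delta\}$. Close up one such arc by an arc across the collar along which $f$ increases. The result is a transverse curve $c$ that meets $\ell$ once. Then $c$ and $\ell$ generate $H_1(T)$, and $f$ is constant on $\ell$, so $f_*H_1(c)=f_*H_1(T)$.

Lemma~\ref{lem:cut} now provides regular Morse maps $f_K$ on $M_K$ and $f_C$ on $C$. By Lemma~\ref{lem:cancel}, $j(f_K)\ge\MN(K)$ and $j(f_C)\ge0$. Therefore
\[ \MN(K)\le j(f_K)+j(f_C)=j(f)\le\MN(K_{p,q}). \qedhere \]
\end{proof}

\end{document}
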